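\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\pd}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dm}{\,\mathrm d\mathfrak m}
\newcommand{\orho}{\bar\varrho}
\newcommand{\dv}{\nabla_v^*\!\cdot}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Inertial bead-spring chains in a Navier--Stokes fluid]{The inertial Hookean bead-spring-chain model in a Navier--Stokes fluid: global weak solutions, small-mass limit and equilibration in momentum space}
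\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S\"uli and Yahiaoui formulated a bead-spring-chain model with inertia as a McKean--Vlasov diffusion whose polymeric stress is a conditional expectation. They analysed its coupling to the linear Oseen system and left the Navier--Stokes case open. We treat the full Navier--Stokes system in a bounded $C^2$ domain in two and three dimensions. For every initial velocity of finite energy and every initial probability density we construct global weak solutions. As the bead mass $\eps^2$ tends to zero, subsequences converge strongly to a solution of the overdamped model, and the densities do so uniformly in time once an explicit initial layer is subtracted. No entropy, moment or preparation hypothesis is needed. In two dimensions the limit problem has a unique solution for all such data; in three dimensions it has the weak--strong uniqueness property. For regular data, and as long as the limit velocity is bounded, the error in the density is of the sharp order $\eps$.
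\end{abstract}

\maketitle

\section{Introduction}

We study a kinetic model of a dilute polymer solution that retains the inertia of the molecules. Each molecule is a chain of $J+1$ beads of mass $\eps^2$, joined by $J\ge1$ Hookean springs and suspended in an incompressible Newtonian solvent. The classical theory \cite{BCAH} neglects the mass and takes the bead velocities to be Maxwellian; see \cite{BS,DS} and their references for the analysis of the resulting systems, and \cite{SO} for a formal justification. The model considered here is due to S\"uli and Yahiaoui \cite{SY}; see also \cite{Ya}.

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded connected open set of class $C^2$, let $T>0$, and write $Q_T=\Omega\times(0,T)$. The solvent, of viscosity $\mu>0$, obeys
\begin{equation}\label{NS}
\pd_tu+(u\cdot\nabla)u-\mu\Delta u+\nabla\pi=\nabla\cdot\KK,\quad \nabla\cdot u=0\quad\text{in }Q_T,\qquad u|_{\pd\Omega}=0,\quad u(0)=u_0.
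\end{equation}
Put $n=(J+1)d$, $\cO=\Omega^{J+1}\subset\R^n$ and $\cO_T=\cO\times(0,T)$. A chain $r=(r_1,\dots,r_{J+1})\in\cO$ has connectors $q_j=r_{j+1}-r_j$ and centre of mass $x=\frac1{J+1}\sum_jr_j$. With $\lambda>0$, set
\[
V(r)=\frac\lambda2\sum_{j=1}^J|q_j|^2,\qquad U(r,t)=\big(u(r_1,t),\dots,u(r_{J+1},t)\big),\qquad B_u=U-\nabla V .
\]
In units in which the drag coefficient and the thermal energy equal one, the chain moves according to
\begin{equation}\label{sde}
\eps\,\mathrm dr=v\dd t,\qquad \eps\,\mathrm dv=\big(B_u(r,t)-\eps^{-1}v\big)\dd t+\sqrt2\dd W,
\end{equation}
and each bead is reflected specularly at $\pd\Omega$. We denote by $\varrho(r,v,t)$ the density of $(r,v)$ and put $\orho=\int\varrho\dd v$.

The stress is $\KK=\KK[\orho]$, the expectation of $\Sigma(q)=H\sum_jq_j\otimes q_j$, $H>0$, conditional on $x$. The map $r\mapsto(q,x)$ is linear and invertible. For $x\in\Omega$ let $D_x=\{q\in\R^{Jd}:r(q,x)\in\cO\}$, and for $0\le\rho\in L^1(\cO)$ define
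\begin{equation}\label{K}
\KK[\rho](x)=\frac{\int_{D_x}\Sigma(q)\,\rho(r(q,x))\dd q}{\int_{D_x}\rho(r(q,x))\dd q},\qquad \frac00:=0 .
\end{equation}
Thus $|\KK[\rho]|\le K_0:=HJ(\operatorname{diam}\Omega)^2$. As $\eps\to0$ one expects $\varrho\to M(v)\eta(r,t)$, where $M(v)=(2\pi)^{-n/2}e^{-|v|^2/2}$ and
\begin{equation}\label{lim}
\pd_t\eta+\nabla\cdot\cJ=0,\quad \cJ=B_u\eta-\nabla\eta\quad\text{in }\cO_T,\qquad \cJ\cdot\nu=0\ \text{ on }\pd\cO,\qquad\eta(0)=\eta_0:=\orho(0).
\end{equation}
Throughout, $\nu$ is the outward unit normal. The \emph{limit problem} is \eqref{NS}, \eqref{lim} with $\KK=\KK[\eta]$.

In \cite{SY} the domain is convex and $(u\cdot\nabla)u$ is replaced by $(b\cdot\nabla)u$, with $b$ given, bounded and solenoidal. Global weak solutions are obtained for $u_0\in W_0^{1-2/z,z}$, $z>d$, and $\varrho_0$ of finite relative entropy. The small-mass limit is taken along a subsequence for $\varrho_0=M\eta_0$ with $\eta_0\in L^2(\cO)$. These arguments rest on a bound for $u$ in $L^2(0,T;L^\infty)$, and the authors leave open both the Navier--Stokes case and uniqueness for the limit problem. For three-dimensional Leray solutions that bound is a regularity criterion, so it cannot be assumed. We prove the following for the system \eqref{NS}.
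\begin{itemize}
\item[(i)] Global weak solutions exist for every solenoidal $u_0\in L^2$ and every probability density $\varrho_0$ (Theorem \ref{thm:ex}).
\item[(ii)] For all such data, every family of weak solutions has a subsequence converging to a solution of the limit problem. The marginals $\orho_\eps$ converge in $C([0,T];L^1)$, and $\varrho_\eps\to M\eta$ in $C([\tau,T];L^1)$ for every $\tau>0$ (Theorem \ref{thm:lim}).
\item[(iii)] If $d=2$, the limit problem has exactly one solution for all such data, so the whole family converges. If $d=3$, the same holds whenever some solution has $u\in L^\infty(0,T;L^3)$ (Theorem \ref{thm:un}).
\item[(iv)] For regular data and bounded limit velocity the error is $O(\eps)$, and this order is optimal for the density (Theorem \ref{thm:rate}).
\end{itemize}
Uniqueness at fixed $\eps$ is proved only for nondegenerate data and bounded velocity (Proposition \ref{prop:kin}). We do not claim that the rate in (iv) is optimal for $u$ alone.

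Diffusion limits of kinetic Fokker--Planck equations have mostly been studied for potential forces, by compactness \cite{PS,EM}, and with specular reflection in \cite{WLL,CH}. In the absence of boundaries, Blaustein \cite{Bl} obtained rates arbitrarily close to $\eps$ for the Vlasov--Poisson--Fokker--Planck system. Choi and Jung \cite{CJ} obtained, for Riesz interactions, well-prepared data and a classical limit, the rate $\eps$ in $L^1$, and the rate $\eps^2$ for the marginal in a negative Sobolev norm. Li and Wen \cite{LW} treat a light-particle limit for strong solutions of a Navier--Stokes--Vlasov--Fokker--Planck system. These works do not cover a force that is controlled only by the kinetic energy of a Leray solution, or a stress of the form \eqref{K}.

The argument is arranged as follows. Section \ref{sec:st} sets up the Fokker--Planck equation. Section \ref{sec:FP} solves it for a given force and proves our main tool, the $L^1$ estimate \eqref{L1}, which is uniform in $\eps$ and involves only the $L^2$ norm of the force. It is a kinetic counterpart of known estimates for parabolic equations with square-integrable drift \cite{BOP,Po,BRS}. We also show there that solutions are positive almost everywhere, which is needed to pass to the limit in the quotient \eqref{K}. Section \ref{sec:co} treats the coupled system, using the method of Foias, Guillop\'e and Temam \cite{FGT} to bound $u$ in $L^1(0,T;L^\infty)$. In Section \ref{sec:SM} we compare $\varrho_\eps$ directly with a smoothed two-term Hilbert expansion, so that no compactness of the densities is required. Section \ref{sec:un} proves uniqueness. The denominator in \eqref{K} may be as small as $e^{-C/t}$, and we compensate for this by working in $L^p$ with $p$ proportional to $1/t$. Section \ref{sec:rate} establishes the rate.

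\section{Statement of the Fokker--Planck equation}\label{sec:st}

For a force $B=B(r,t)$, the Fokker--Planck equation of \eqref{sde} is
\[
\pd_t\varrho+\eps^{-1}\big(v\cdot\nabla_r\varrho+B\cdot\nabla_v\varrho\big)=\eps^{-2}\nabla_v\cdot(v\varrho+\nabla_v\varrho)\qquad\text{in }\cX\times(0,T),\quad\cX:=\cO\times\R^n .
\]
A function is called \emph{specular} if, whenever $r_j\in\pd\Omega$, it is unchanged when $v_j$ is replaced by $v_j-2(v_j\cdot\nu(r_j))\nu(r_j)$. The boundary condition is that $\varrho$ be specular.

Let $\mathrm d\mathfrak m=M\dd v\dd r$ and $L^p_M=L^p(\cX,\mathfrak m)$. The symbol $\|\cdot\|_p$ denotes the norm of $L^p(\Omega)$, $L^p(\cO)$ or $L^p_M$, as appropriate. Put
\[
\dv G=v\cdot G-\nabla_v\cdot G,\qquad \cT=\pd_t+\eps^{-1}v\cdot\nabla_r,\qquad \Lambda_\eps=\cT+\eps^{-2}\,\dv\nabla_v .
\]
The operator $\dv{}$ is the adjoint of $\nabla_v$ in $L^2_M$, and $h=\varrho/M$ satisfies
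\begin{equation}\label{FP}
\Lambda_\eps h=\eps^{-1}\dv(Bh),\qquad h(0)=h_0:=\varrho_0/M .
\end{equation}
Let $\mathcal V=\{e\in L^2_M:\nabla_ve\in L^2_M\}$. Integration by parts shows that $|v|e\in L^2_M$ for $e\in\mathcal V$.

A \emph{test function} is a specular Lipschitz function with compact support in $\overline\cO\times\R^n\times[0,T]$. Let $G,f\in L^2(0,T;L^2_M)$ and $e_0\in L^2_M$. We call $e\in L^2(0,T;\mathcal V)$ an \emph{energy solution} of $\cT e+\dv G=f$ with datum $e_0$ if
\begin{equation}\label{weak}
\int_0^T\!\!\int\big(-e\,\cT\varphi+G\cdot\nabla_v\varphi-f\varphi\big)\dm\dd t=\int e_0\,\varphi(0)\dm
\end{equation}
for all test functions with $\varphi(T)=0$. This defines energy solutions of $\Lambda_\eps e=\eps^{-1}\dv Y+f$, by taking $G=\eps^{-2}\nabla_ve-\eps^{-1}Y$. The boundary condition is encoded in \eqref{weak}: for a product of two specular functions, the boundary terms produced by $v\cdot\nabla_r$ cancel.

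\section{Existence of solutions to the Fokker--Planck equation}\label{sec:FP}

\subsection{A chain rule compatible with specular reflection}\label{sec:chart}
We use a mirror extension, as in \cite{DGY}, applied to each bead separately. Let $\psi_0(y')$ be a local $C^2$ parametrization of $\pd\Omega$, let $\nu_0=\nu\circ\psi_0$, and let $\omega$ be a mollifier on $\R^{d-1}$. Put
\[
\psi(y',y_d)=\psi_0(y')-y_d\int\nu_0(y'-y_dz)\,\omega(z)\dd z .
\]
In the first derivatives of the last term, the derivative can be moved from $\nu_0$ to $\omega$. Hence $\psi$ is of class $C^2$. It is a local diffeomorphism, $\Omega$ corresponds to $y_d>0$, and $\pd_d\psi=-\nu$ on $y_d=0$. Products of such charts and of interior charts cover $\overline\cO$; we denote them again by $r=\psi(y)$.

\begin{lemma}\label{lem:chain}
Let $e$ be an energy solution of $\cT e+\dv G=f$ with datum $e_0$. Then $e\in C([0,T];L^2_M)$ and $e(0)=e_0$. If $\Phi\in C^2(\R)$ has bounded second derivative, and $\varphi$ is a test function or a bounded Lipschitz function of $|v|$, then
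\begin{equation}\label{chain}
\Big[\int\Phi(e)\varphi\dm\Big]_0^t=\int_0^t\!\!\int\Big(\Phi(e)\,\cT\varphi-G\cdot\nabla_v\big(\Phi'(e)\varphi\big)+f\,\Phi'(e)\varphi\Big)\dm\dd s .
\end{equation}
\end{lemma}

\begin{proof}
A partition of unity in $r$ preserves specularity, so we may work in one chart. Substitute $r=\psi(y)$, $v=D\psi(y)\xi$. Then $v\cdot\nabla_r$ becomes $X=\xi\cdot\nabla_y+a\cdot\nabla_\xi$, where $a$ is quadratic in $\xi$ with bounded coefficients. The measure $\mathfrak m$ acquires a positive $C^1$ density $m$, and $G$ is replaced by $\tilde G=(D\psi)^{-1}G$. Specular reflection of a bead becomes a change of sign of its normal $\xi$-coordinate.

For each bead in a boundary chart, consider the involution that changes the signs of its normal $y$-coordinate and its normal $\xi$-coordinate. It leaves $\xi\cdot\nabla_y$ invariant. Extend $e,e_0,f,m$ invariantly under these involutions, and extend the vector fields $a,\tilde G$ equivariantly. The extended $m$ is locally Lipschitz. The symmetrization of any compactly supported Lipschitz function is specular, so \eqref{weak} holds in the doubled chart for all such functions. The case $e\equiv1$ shows that $mX$ is divergence-free there. Replacing $\varphi$ by $\varphi/m$ gives
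\[
\pd_te+\eps^{-1}\xi\cdot\nabla_ye=\nabla_\xi\cdot\tilde G+f',\qquad f'=f+\tilde G\cdot\nabla_\xi\log m-\eps^{-1}a\cdot\nabla_\xi e\in L^2_{\rm loc}.
\]
Mollify in $(y,\xi)$. The commutator with $\xi\cdot\nabla_y$ tends to zero in $L^2_{\rm loc}$ by Friedrichs' lemma, and the $\xi$-gradients converge in $L^2_{\rm loc}$. The local energy identity for the difference of two mollifications shows that they form a Cauchy family in $C([0,T];L^2_{\rm loc})$. We may therefore pass to the limit in the classical chain rule, which gives
\[
(\pd_t+\eps^{-1}\xi\cdot\nabla_y)\Phi(e)=\Phi'(e)\,(\nabla_\xi\cdot\tilde G+f').
\]
The invariant extension of a test function $\varphi$ is Lipschitz. Testing with $m\varphi$ yields \eqref{chain}. Functions of $|v|$ are reached by radial cutoffs, which $\cT$ annihilates. Finally, the choice $\Phi(e)=e^2$, $\varphi=1$ shows that $\|e(t)\|_2$ is continuous, so local continuity implies continuity in $L^2_M$.
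\end{proof}

\subsection{Estimates that are uniform in the mass}

\begin{lemma}\label{lem:key}
Let $B$ be bounded, let $Z,f\in L^2(0,T;L^2_M)$, and let $e$ be an energy solution of
\begin{equation}\label{err}
\Lambda_\eps e=\eps^{-1}\dv(Be+Z)+f .
\end{equation}
Then, for all $t\in[0,T]$,
\begin{equation}\label{L1}
\|e(t)\|_1\le\|e(0)\|_1+\|f\|_{L^1(0,T;L^1_M)}+\Big(2|\cO|+\|B\|_{L^2(\cO_T)}^2\Big)^{1/2}\|Z\|_{L^2(0,T;L^2_M)} .
\end{equation}
For $2\le p<\infty$ there is a constant $C=C(p,T,\|B\|_{L^\infty(\cO_T)})$ such that
\begin{equation}\label{Lp}
\|e(t)\|_p\le C\big(\|e(0)\|_p+\|f\|_{L^1(0,t;L^p_M)}+\|Z\|_{L^2(0,t;L^p_M)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Take $\Phi$ convex and $\varphi=1$ in \eqref{chain}. Since $-\eps^{-2}|\nabla_ve|^2+\eps^{-1}Y\cdot\nabla_ve\le\frac14|Y|^2$ for every vector $Y$,
\begin{equation}\label{conv}
\frac{\mathrm d}{\mathrm dt}\int\Phi(e)\dm\le\frac14\int\Phi''(e)\,|Be+Z|^2\dm+\int f\,\Phi'(e)\dm .
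\end{equation}
For $\Phi(e)=(\delta^2+e^2)^{1/2}$ we have $|\Phi'|\le1$, $\Phi''\le1/\delta$ and $e^2\Phi''\le\delta$. Hence
\[
\|e(t)\|_1\le\|e(0)\|_1+\delta|\cO|+\frac\delta2\|B\|^2_{L^2(\cO_T)}+\frac1{2\delta}\|Z\|^2_{L^2(0,T;L^2_M)}+\|f\|_{L^1(0,T;L^1_M)} .
\]
Taking the infimum over $\delta>0$ gives \eqref{L1}.

For \eqref{Lp}, which is in the spirit of \cite{PS}, take $\Phi''(e)=p(p-1)\min(|e|,R)^{p-2}$ and $\Phi(0)=\Phi'(0)=0$. Uniformly in $R$ we have $e^2\Phi''\le C\Phi$, $\Phi''\le C\Phi^{1-2/p}$ and $|\Phi'|\le C\Phi^{1-1/p}$. By \eqref{conv} and H\"older's inequality, $y=(\int\Phi(e)\dm)^{1/p}$ satisfies $(y^2)'\le C(y^2+\|Z\|_p^2+y\|f\|_p)$. Apply Gronwall's lemma and let $R\to\infty$.
\end{proof}

\subsection{Passage to unbounded forces and integrable data}
Let $\cB=L^2(\cO_T)^n\cap L^1(0,T;L^\infty(\cO)^n)$. We say that $B_k\to B$ \emph{boundedly} if $B_k\to B$ in $L^2(\cO_T)$ and $(B_k)$ is bounded in $L^1(0,T;L^\infty)$. Let $\cF(s)=s(\log s-1)+1$.

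\begin{proposition}\label{prop:S}
Fix $\eps>0$. For bounded $B$ and $h_0\in L^2_M$, problem \eqref{FP} has a unique energy solution $\cS_\eps(B)h_0$. This map has a unique extension from $\cB\times L^1_M$ to $C([0,T];L^1_M)$ that is continuous under bounded convergence of $B$ and $L^1_M$ convergence of $h_0$. The function $h=\cS_\eps(B)h_0$ has the following properties.
\begin{itemize}
\item[(a)] It is linear in $h_0$, and $\|h(t)\|_1\le\|h_0\|_1$ and $\int h(t)\dm=\int h_0\dm$.
\item[(b)] For every test function with $\varphi(T)=0$ and $\nabla_v^2\varphi$ bounded,
\[
\int_0^T\!\!\int h\,\big(\cT\varphi+\eps^{-1}B\cdot\nabla_v\varphi-\eps^{-2}\,\dv\nabla_v\varphi\big)\dm\dd t+\int h_0\,\varphi(0)\dm=0 .
\]
\item[(c)] If $Mh_0$ is a probability density, then $h>0$ almost everywhere in $\cX\times(0,T)$.
\item[(d)] If also $\cF(h_0)\in L^1_M$, then $\cF(h)\in L^\infty(0,T;L^1_M)$ and $\nabla_v\sqrt h\in L^2(0,T;L^2_M)$.
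\end{itemize}
\end{proposition}

\begin{proof}
\textsc{Step 1: Bounded forces.} After multiplication of the unknown by $e^{-ct}$ with $c$ large, the bilinear form in \eqref{weak} is coercive on test functions for the norm $(\|\varphi\|^2_{L^2(0,T;\mathcal V)}+\|\varphi(0)\|_2^2)^{1/2}$. Lions' variant of the Lax--Milgram theorem \cite[Ch.~III]{Li} gives existence. Uniqueness and (a) follow from \eqref{L1} and from \eqref{chain} with $\Phi(e)=e$. Property (a) implies that nonnegativity is preserved.

\textsc{Step 2: Extension.} Let $\varpi=(1+|v|^2)^n$ and $\varrho=Mh$. Taking $\Phi(h)=h^2$ and $\varphi=M\varpi$ in \eqref{chain} and integrating by parts in $v$, we find
\[
\frac{\mathrm d}{\mathrm dt}\int\varrho^2\varpi\dd v\dd r+\frac2{\eps^2}\int|\nabla_v\varrho|^2\varpi\dd v\dd r=\frac1{\eps^2}\int\varrho^2\big(\Delta\varpi+n\varpi-(v-\eps B)\cdot\nabla\varpi\big)\dd v\dd r .
\]
The right-hand side is at most $C_\eps(1+\|B(t)\|_\infty)\int\varrho^2\varpi$. By Gronwall's lemma, and because $1/\varpi$ is integrable, $\int|\nabla_v\varrho|\dd v$ is bounded in $L^2(\cO_T)$ in terms of $\eps$, $\|h_0\|_2$ and $\|B\|_{L^1(0,T;L^\infty)}$.

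If $\tilde B$ is another bounded force, then $\cS_\eps(\tilde B)h_0-h$ solves \eqref{err} with force $\tilde B$, with $Z=0$, and with $Mf=\eps^{-1}(B-\tilde B)\cdot\nabla_v\varrho$. By \eqref{L1},
\[
\|\cS_\eps(\tilde B)h_0-\cS_\eps(B)h_0\|_{C([0,T];L^1_M)}\le C\big(\eps,\|h_0\|_2,\|B\|_{L^1(0,T;L^\infty)}\big)\,\|\tilde B-B\|_{L^2(\cO_T)} .
\]
The truncations of any $B\in\cB$ converge to it boundedly, and $L^2_M$ is dense in $L^1_M$. This estimate and (a) therefore give the extension and its continuity. Property (b) passes to the limit along truncations, since these are dominated by $\|B(t)\|_\infty\in L^1(0,T)$.

\textsc{Step 3: Positivity.} We use a logarithmic estimate in the manner of Nash \cite{Na}. For $0<\delta<1/2$ put $L=\log(1+h/\delta)$ and $\theta=h/(h+\delta)$, so that $0\le L\le|\log\delta|+h$ and $0\le\theta\le1$. For nonnegative energy solutions, \eqref{chain} reads
\[
\Big[\int L\varphi\dm\Big]_0^T=\int_0^T\!\!\int\Big(L\,\cT\varphi+\big(\eps^{-2}\nabla_vL-\eps^{-1}\theta B\big)\cdot\big(\varphi\nabla_vL-\nabla_v\varphi\big)\Big)\dm\dd t .
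\]
Taking first $\varphi=1$ and then $0\le\varphi\in C_c^\infty(\cX\times(0,T))$, we obtain
\[
\|\nabla_vL\|_{L^2(0,T;L^2_M)}\le C|\log\delta|^{1/2},\qquad\int_0^T\!\!\int L\,\cT\varphi\dm\dd t\le C_\varphi|\log\delta|^{1/2}.
\]
The constants depend on the solution only through its mass and $\|B\|_{L^2(\cO_T)}$, so both bounds hold for the extension. As $\delta\to0$, $L/|\log\delta|$ converges in $L^1$ to $\chi=\mathbf 1_{\{h>0\}}$. Hence $\nabla_v\chi=0$ and $\pd_t\chi+\eps^{-1}v\cdot\nabla_r\chi\ge0$ in distributions. Since $\chi$ does not depend on $v$ and $v$ is arbitrary, $\nabla_r\chi=0$. As $\cO$ is connected, $\chi$ is a function of $t$ alone, and conservation of mass gives $\chi=1$.

\textsc{Step 4: Entropy.} For nonnegative energy solutions, \eqref{chain} with $\Phi=\cF(\cdot+\delta)$ gives
\[
\frac{\mathrm d}{\mathrm dt}\int\cF(h+\delta)\dm+\frac1{\eps^2}\int\frac{|\nabla_vh|^2}{h+\delta}\dm=\frac1\eps\int B\cdot v\,(h-\delta L)\dm\le\frac C\eps\|B\|_\infty\Big(1+\int\cF(h+\delta)\dm\Big).
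\]
Here we used $0\le h-\delta L\le h$ and $|v|s\le e^{|v|}+\cF(s)$. Gronwall's lemma and lower semicontinuity, with $h_0$ approximated by $\min(h_0,k)$, give (d).
\end{proof}

From now on, the solution of \eqref{FP} means $\cS_\eps(B)h_0$. It is the distributional solution to which all the approximations just described converge. The construction is compatible with restriction to, and restarting on, subintervals of $[0,T]$.

\section{Existence of solutions to the coupled Navier--Stokes--Fokker--Planck system}\label{sec:co}

Let $L^p_\sigma$ and $W^{1,p}_{0,\sigma}$ be the usual solenoidal spaces on $\Omega$. Given $\KK\in L^\infty(Q_T)$, a \emph{Leray--Hopf solution} is a function $u\in C_w([0,T];L^2_\sigma)\cap L^2(0,T;W^{1,2}_{0,\sigma})$ that solves \eqref{NS} weakly and satisfies
\begin{equation}\label{en}
\frac12\|u(t)\|_2^2+\mu\int_0^t\|\nabla u\|_2^2\dd s\le\frac12\|u_0\|_2^2-\int_0^t\!\!\int_\Omega\KK:\nabla u\dd x\dd s\qquad\text{for all }t\in[0,T].
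\end{equation}
A \emph{weak solution of the coupled system} is a pair $(u,h)$ with three properties: $u\in L^1(0,T;L^\infty)$; $h=\cS_\eps(B_u)h_0$; and $u$ is a Leray--Hopf solution with stress $\KK[\orho]$, where $\varrho=Mh$.

\begin{theorem}\label{thm:ex}
For every $\eps>0$, every $u_0\in L^2_\sigma$ and every probability density $\varrho_0$ on $\cX$, the coupled system has a weak solution on $[0,T]$.
\end{theorem}

\subsection{Continuity of the stress}
Put $p_0=16(Jd+1)$.

\begin{lemma}\label{lem:K}
\textup{(a)} If $0\le\rho_k\to\rho$ in $L^1(\cO_T)$ and $\rho>0$ almost everywhere, then $\KK[\rho_k]\to\KK[\rho]$ in $L^p(Q_T)$ for all $p<\infty$.

\textup{(b)} If $\rho,\eta\in L^1(\cO)$, $\rho\ge0$, $\eta\ge a>0$ and $p\ge p_0$, then
\[
\|\KK[\rho]-\KK[\eta]\|_8\le C\,a^{-1/p}\Big(\int_\cO\Big|\frac\rho\eta-1\Big|^p\eta\dd r\Big)^{1/p},
\]
where $C$ is independent of $p$, $a$, $\rho$ and $\eta$.
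\end{lemma}

\begin{proof}
Since $|r_j-x|\le\sqrt J\,|q|$, we have $|D_x|\ge c\dist(x,\pd\Omega)^{Jd}$. In (a), the numerator and the denominator in \eqref{K} converge in measure, the limiting denominator is positive almost everywhere, and the quotients are bounded.

For (b), the identity $\int_{D_x}(\Sigma-\KK[\rho])\rho\dd q=0$ gives
\begin{equation}\label{Kd}
|\KK[\rho]-\KK[\eta]|(x)\le2K_0\frac{\int_{D_x}|\rho-\eta|\dd q}{\int_{D_x}\eta\dd q}\le2K_0\,(a|D_x|)^{-1/p}\Big(\int_{D_x}\Big|\frac\rho\eta-1\Big|^p\eta\dd q\Big)^{1/p}.
\end{equation}
Because $16Jd/p\le Jd/(Jd+1)<1$, the function $|D_x|^{-1/p}$ is bounded in $L^{16}(\Omega)$ uniformly in $p\ge p_0$. As $p\ge16$, H\"older's inequality completes the proof.
\end{proof}

\subsection{Estimates for the Stokes system}
Let $\mathbb P$ be the Helmholtz projection and $A=-\mu\mathbb P\Delta$. We use two known results. First, the resolvent estimates of \cite{FS}, together with interpolation and duality, give
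\begin{equation}\label{S1}
\|e^{-tA}w\|_b\le Ct^{-\frac d2(\frac1a-\frac1b)}\|w\|_a,\qquad\|e^{-tA}\mathbb P\nabla\cdot G\|_b\le Ct^{-\frac12-\frac d2(\frac1a-\frac1b)}\|G\|_a
\end{equation}
for $1<a<\infty$, $a\le b\le\infty$ and $0<t\le T$. Second, for $2\le p<\infty$, the solution $z$ of the Stokes system with right-hand side $\nabla\cdot G$ and datum $z_0\in W^{1,p}_{0,\sigma}$ satisfies
\begin{equation}\label{S2}
\|z\|_{L^p(0,T;W^{1,p})}+\sup_{0<s<T}s^{-1/2}\|z(\cdot+s)-z\|_{L^p(Q_{T-s})}\le C\big(\|G\|_{L^p(Q_T)}+\|z_0\|_{W^{1,p}}\big).
\end{equation}
This is the estimate of Koch and Solonnikov \cite{KS}, which is also used in \cite[Section 4.3]{SY}.

\subsection{Proof of Theorem \ref{thm:ex}}
\textsc{Step 1: A regularized fluid equation.} Let $\Pi_k$ be the orthogonal projection onto the first $k$ eigenfunctions of $A$. For a given stress with $|\KK|\le K_0$, consider Leray's regularization
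\begin{equation}\label{reg}
\pd_tu+Au+\mathbb P(\Pi_ku\cdot\nabla)u=\mathbb P\nabla\cdot\KK,\qquad u(0)=\Pi_ku_0 .
\end{equation}
The advecting field is solenoidal and bounded by $C_k\|u\|_2$. By the standard energy method, \eqref{reg} has a unique solution in $C([0,T];L^2_\sigma)\cap L^2(0,T;W^{1,2}_{0,\sigma})$, and it satisfies the energy equality. Its norm in this space, and the norm of $\pd_tu$ in $L^{4/3}(0,T;(W^{1,2}_{0,\sigma})')$, are bounded independently of $k$ and $\KK$.

We claim that the same is true of $\|u\|_{L^1(0,T;L^\infty)}$. Write $u=z+w$, where $z$ solves the Stokes system with right-hand side $\nabla\cdot\KK$ and zero datum. By \eqref{S1} and \eqref{S2}, $z$ is bounded in $L^\infty(Q_T)$ and $\zeta(t):=\|\nabla z(t)\|_4$ is bounded in $L^4(0,T)$. The function $w$ is a strong solution of the Stokes system with right-hand side $-(\Pi_ku\cdot\nabla)u\in L^2(Q_T)$. Let $y=1+\|\nabla w\|_2^2$, which is bounded in $L^1(0,T)$. We have
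\[
\|\Pi_ku\|_6\le C(y^{1/2}+\zeta),\qquad\|\nabla u\|_3\le C\big(y^{1/4}\|Aw\|_2^{1/2}+\zeta\big).
\]
Testing with $Aw$ and using Young's inequality gives $y'+c\|Aw\|_2^2\le Cy(y^2+\zeta^4)$. As in \cite{FGT}, we divide by $y^2$ and integrate, to obtain $\int_0^Ty^{-2}\|Aw\|_2^2\dd t\le C$. By Agmon's inequality,
\[
\|w\|_\infty\le Cy^{1/4}\|Aw\|_2^{1/2}\le C\big(y^{-2}\|Aw\|_2^2+y\big),
\]
and the claim follows.

\textsc{Step 2: Coupling with a delay.} Let $u^k$ solve \eqref{reg} with stress $\KK^k$, and let $h^k=\cS_\eps(B_{u^k})h_0$. Here $\KK^k(t)=0$ for $t\le T/k$, and $\KK^k(t)=\KK[\orho^k(t-T/k)]$ for $t>T/k$. By Step 1 and Proposition \ref{prop:S}, these rules determine $(u^k,h^k)$ on successive intervals of length $T/k$.

\textsc{Step 3: Passage to the limit.} By the Aubin--Lions lemma, a subsequence of $(u^k)$ converges to some $u$ strongly in $L^2(Q_T)$, weakly in $L^2(0,T;W^{1,2}_{0,\sigma})$, and in $C_w([0,T];L^2_\sigma)$. Fatou's lemma gives $u\in L^1(0,T;L^\infty)$. Thus $B_{u^k}\to B_u$ boundedly, and $h^k\to h=\cS_\eps(B_u)h_0$ in $C([0,T];L^1_M)$. Since $\orho>0$ almost everywhere by Proposition \ref{prop:S}(c), Lemma \ref{lem:K}(a) gives $\KK^k\to\KK[\orho]$ in $L^2(Q_T)$. We can now pass to the limit in \eqref{reg} and in its energy equality, and obtain \eqref{NS} and \eqref{en}.\qed

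\section{The small-mass limit and equilibration in momentum space}\label{sec:SM}

Let $u\in L^2(0,T;L^2_\sigma)$. A \emph{solution of \eqref{lim}} is a function $\eta\in C([0,T];L^1(\cO))$ with $\eta(0)=\eta_0$ that is bounded on $\cO\times(\tau,T)$ and belongs to $L^2(\tau,T;H^1(\cO))$ for every $\tau>0$, and that satisfies
\[
\int_{\cO_T}(\eta\,\pd_t\phi+\cJ\cdot\nabla\phi)\dd r\dd t=0\qquad\text{for all }\phi\in C_c^\infty(\overline\cO\times(0,T)).
\]
A \emph{solution of the limit problem} is a pair $(u,\eta)$ in which $\eta$ solves \eqref{lim} and $u$ is a Leray--Hopf solution with stress $\KK[\eta]$.

The initial layer is described by the Ornstein--Uhlenbeck semigroup:
\[
\ell_\eps(t)=\mathsf P_{t/\eps^2}(h_0-\eta_0),\qquad\mathsf P_sg(r,v)=\int g\big(r,e^{-s}v+\sqrt{1-e^{-2s}}\,w\big)M(w)\dd w .
\]
It satisfies $\pd_t\ell_\eps+\eps^{-2}\,\dv\nabla_v\ell_\eps=0$ and $\int\ell_\eps M\dd v=0$.

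\begin{theorem}\label{thm:lim}
Let $u_0\in L^2_\sigma$, let $\varrho_0$ be a probability density on $\cX$, and let $(u_\eps,h_\eps)$ be any weak solutions of the coupled system with these data. Every sequence $\eps\to0$ has a subsequence along which, for some solution $(u,\eta)$ of the limit problem,
\[
u_\eps\to u\ \text{ in }L^2(Q_T),\qquad\KK[\orho_\eps]\to\KK[\eta]\ \text{ in }L^p(Q_T)\text{ for all }p<\infty,
\]
and
\begin{equation}\label{cv}
\sup_{0\le t\le T}\|h_\eps(t)-\eta(t)-\ell_\eps(t)\|_1\to0 .
\end{equation}
In particular, $\orho_\eps\to\eta$ in $C([0,T];L^1(\cO))$, and $\varrho_\eps\to M\eta$ in $C([\tau,T];L^1(\cX))$ for every $\tau>0$.
\end{theorem}

\subsection{The limiting Fokker--Planck equation}

\begin{lemma}\label{lem:eta}
For $u\in L^2(0,T;L^2_\sigma)$ and $\eta_0\in L^1(\cO)$, problem \eqref{lim} has a unique solution. The solution map is linear, conserves mass and is a contraction in $L^1(\cO)$. If $\eta_0$ is bounded, then $\eta\in L^\infty(\cO_T)\cap L^2(0,T;H^1)$. If $\eta_0$ is a probability density, then $\eta>0$ almost everywhere.
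\end{lemma}

\begin{proof}
Suppose first that $u$ and $\eta_0\ge0$ are bounded, and let $\eta\ge0$ be the variational solution. The field $U$ is orthogonal to gradients in $L^2(\cO)$, so it drops out when we test with $\eta^{p-1}$, $p\ge2$:
\[
\frac{\mathrm d}{\mathrm dt}\int\eta^p+\frac{2(p-1)}p\int|\nabla\eta^{p/2}|^2\le\frac{p(p-1)}2\|\nabla V\|_\infty^2\int\eta^p .
\]
Together with conservation of mass, these inequalities give, by the Nash--Moser iteration \cite{Na,Al},
\[
\|\eta(t)\|_\infty\le C\min\big(\|\eta_0\|_\infty,\ t^{-n/2}\|\eta_0\|_1\big),\qquad\int_\tau^T\|\nabla\eta\|_2^2\dd t\le C\|\eta(\tau)\|_2^2,
\]
with $C$ independent of $u$. Approximating a general $u$ in $L^2$ by bounded solenoidal fields, we obtain a solution with the same bounds for all bounded data.

The difference $e$ of any two solutions has $\pd_te\in L^2(\tau,T;(H^1)')$, and therefore
\[
\frac{\mathrm d}{\mathrm dt}\int(\delta^2+e^2)^{1/2}\dd r\le\frac\delta4\|B_u\|_2^2
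\]
as in Lemma \ref{lem:key}. Letting $\delta\to0$ and then $\tau\to0$ proves the contraction property. This gives uniqueness and, by density, existence for $\eta_0\in L^1$.

Finally, testing with $1/(\eta+\delta)$ bounds $\nabla\log(1+\eta/\delta)$ by $C|\log\delta|^{1/2}$ in $L^2(\cO\times(\tau,T))$. As in Proposition \ref{prop:S}, $\mathbf 1_{\{\eta>0\}}$ is independent of $r$, and so equals one.
\end{proof}

\subsection{The approximate solution}
Suppose that $h_0$ is bounded, Lipschitz and specular. Then $\ell_\eps$ is specular, since $\mathsf P_s$ commutes with orthogonal transformations of $v$. On functions of mean zero, $\mathsf P_s$ has norm $e^{-s}$ in $L^2(M\mathrm dv)$, and it is a contraction in $L^\infty$. By interpolation, for $1\le p<\infty$,
\begin{equation}\label{layer}
\esssup_{r\in\cO}\big\||\ell_\eps|+|\nabla_r\ell_\eps|\big\|_{L^{2p}(M\mathrm dv)}\le Ce^{-t/(p\eps^2)} .
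\end{equation}
Let $\tilde\eta$ and $\tilde\cJ$ be bounded functions in $H^1(\cO_T)$ with $\tilde\cJ\cdot\nu=0$ on $\pd\cO$. Then
\begin{equation}\label{g}
g=\tilde\eta+\eps\,v\cdot\tilde\cJ+\ell_\eps
\end{equation}
is specular. Since $v\cdot\nabla_r(v\cdot\tilde\cJ)=\nabla\cdot\tilde\cJ+\dv\big((v\cdot\nabla)\tilde\cJ\big)$, it is an energy solution of
\[
\Lambda_\eps g=\eps^{-1}\dv\big(\nabla\tilde\eta+\tilde\cJ+\eps(v\cdot\nabla)\tilde\cJ+\eps^2\pd_t\tilde\cJ\big)+\pd_t\tilde\eta+\nabla\cdot\tilde\cJ+\eps^{-1}v\cdot\nabla_r\ell_\eps .
\]
Consequently, for a bounded force $B_\eps$ and any $B$, the error $e=\cS_\eps(B_\eps)h_0-g$ solves \eqref{err} with force $B_\eps$ and
\begin{equation}\label{Z}
\begin{aligned}
Z&=(B_\eps-B)\tilde\eta+\big(B\tilde\eta-\nabla\tilde\eta-\tilde\cJ\big)+\eps\big((v\cdot\tilde\cJ)B_\eps-(v\cdot\nabla)\tilde\cJ\big)-\eps^2\pd_t\tilde\cJ+B_\eps\ell_\eps,\\
f&=-\big(\pd_t\tilde\eta+\nabla\cdot\tilde\cJ\big)-\eps^{-1}v\cdot\nabla_r\ell_\eps .
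\end{aligned}
\end{equation}
The resulting bound \eqref{L1} remains valid for $B_\eps\in\cB$. Indeed, under truncation of $B_\eps$ the solutions converge by Proposition \ref{prop:S}, and $Z$ converges in $L^2(0,T;L^2_M)$ because $|g|\le C(1+|v|)$.

\begin{proposition}\label{prop:lin}
Let $u_\eps\in L^2(0,T;L^2_\sigma)\cap L^1(0,T;L^\infty)$ converge to $u$ in $L^2(Q_T)$, and let $h_0\in L^1_M$. Then $h_\eps=\cS_\eps(B_{u_\eps})h_0$ and the solution $\eta$ of \eqref{lim} satisfy \eqref{cv}.
\end{proposition}

No uniform bound on $u_\eps$ in $L^1(0,T;L^\infty)$ is assumed here.

\begin{proof}
Each of $h_\eps(t)$, $\eta(t)$ and $\ell_\eps(t)$ depends linearly on $h_0$, with operator norm in $L^1_M$ at most $2$. We may therefore assume that $h_0\in C_c^\infty(\cX)$. Write $B_\eps=B_{u_\eps}$ and $B=B_u$. Extend $u$ by zero beyond $T$ and continue $\eta$ accordingly. Then $\eta$ is bounded and $\cJ\in L^2$.

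For $0\le\omega\in C_c^\infty(0,1)$ of integral one, denote the time mollification of a function $F$ by
\[
F^\varsigma(t)=\int F(t+\varsigma s)\,\omega(s)\dd s .
\]
The weak form of \eqref{lim} shows that $\cJ^\varsigma\in L^2(0,T;H_0(\operatorname{div};\cO))$ and $\nabla\cdot\cJ^\varsigma=-\pd_t\eta^\varsigma$. As $\varsigma\to0$, we have $\eta^\varsigma\to\eta$ in $C([0,T];L^1)$, and
\[
B\eta^\varsigma-\nabla\eta^\varsigma-\cJ^\varsigma=B\eta^\varsigma-(B\eta)^\varsigma\to0\quad\text{in }L^2(\cO_T).
\]
Since $\cO$ is a Lipschitz domain, $C_c^\infty(\cO)^n$ is dense in $H_0(\operatorname{div};\cO)$ \cite[Section I.2]{GR}. Given $\theta>0$, we can therefore choose $\tilde\eta=\eta^\varsigma$ and then $\tilde\cJ\in C_c^\infty(\cO_T)^n$ so that
\[
\|\tilde\eta-\eta\|_{C([0,T];L^1)}+\|\pd_t\tilde\eta+\nabla\cdot\tilde\cJ\|_{L^1(\cO_T)}+\|B\tilde\eta-\nabla\tilde\eta-\tilde\cJ\|_{L^2(\cO_T)}\le\theta .
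\]
Keep these functions fixed and let $\eps\to0$ in \eqref{Z}. The first term of $Z$ tends to zero in $L^2(0,T;L^2_M)$, because $\tilde\eta$ is bounded and $B_\eps\to B$ in $L^2(\cO_T)$. The third and fourth terms are $O(\eps)$. By \eqref{layer},
\[
\|B_\eps\ell_\eps\|^2_{L^2(0,T;L^2_M)}\le C\int_0^Te^{-2t/\eps^2}\|B_\eps(t)\|_2^2\dd t\to0,\qquad\|\eps^{-1}v\cdot\nabla_r\ell_\eps\|_{L^1(0,T;L^1_M)}\le C\eps .
\]
Also $e(0)=\eta_0-\tilde\eta(0)$. Thus \eqref{L1} gives $\limsup_{\eps\to0}\sup_t\|h_\eps-\eta-\ell_\eps\|_1\le C\theta$, where $C$ depends only on $|\cO|$ and $\|B\|_{L^2(\cO_T)}$. Since $\theta$ is arbitrary, \eqref{cv} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lim}}
The stresses are bounded by $K_0$. By \eqref{en} and the Aubin--Lions lemma, a subsequence of $(u_\eps)$ converges to some $u$ strongly in $L^2(Q_T)$, weakly in $L^2(0,T;W^{1,2}_{0,\sigma})$, and in $C_w([0,T];L^2_\sigma)$. Let $\eta$ solve \eqref{lim} for this $u$. Proposition \ref{prop:lin} gives \eqref{cv}. The last two assertions follow, since $\ell_\eps$ has mean zero in $v$ and $\|\mathsf P_s(h_0-\eta_0)\|_1\to0$ as $s\to\infty$. By Lemmas \ref{lem:eta} and \ref{lem:K}(a), the stresses converge strongly. We may therefore pass to the limit in \eqref{NS} and \eqref{en}.\qed

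\section{Uniqueness of solutions}\label{sec:un}

\begin{theorem}\label{thm:un}
Let $u_0\in L^2_\sigma$ and let $\eta_0$ be any probability density on $\cO$. If the limit problem has a solution with $u\in L^\infty(0,T;L^d)$, then it has no other solution, and the whole family in Theorem \ref{thm:lim} converges. For $d=2$ this hypothesis always holds.
\end{theorem}

\subsection{Short-time estimates}
Put $\gamma=\frac12-\frac d{16}$. For two stresses $\KK$ and $\tilde\KK$, let
\[
\kappa(t)=\esssup_{s<t}\|\KK(s)-\tilde\KK(s)\|_8 .
\]

\begin{lemma}\label{lem:NS}
Let $u,\tilde u$ be Leray--Hopf solutions with the same datum $u_0\in L^d_\sigma$ and with stresses $\KK,\tilde\KK$ bounded by $K_0$. There is $T_0>0$, uniform for $u_0$ in compact subsets of $L^d_\sigma$, such that
\begin{equation}\label{kato}
\|u(t)\|_\infty+\|\tilde u(t)\|_\infty\le Ct^{-1/2},\qquad\|u(t)-\tilde u(t)\|_\infty\le Ct^\gamma\kappa(t)\qquad(0<t\le T_0).
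\end{equation}
If $u_0\in L^8$, then $u$ is continuous in $L^8$ on an initial interval, and it remains so for as long as its $L^8$ norm stays bounded.
\end{lemma}

\begin{proof}
We apply the method of Kato and Giga \cite{Ka,Gi} to
\begin{equation}\label{mild}
u(t)=e^{-tA}u_0+\int_0^te^{-(t-s)A}\mathbb P\nabla\cdot(\KK-u\otimes u)\dd s,
\end{equation}
using the norm $\sup_{t\le T_0}t^\gamma\|u(t)\|_8$. By \eqref{S1} with $(a,b)=(4,8)$, the bilinear term is bounded in this norm uniformly in $T_0$. The other two terms tend to zero as $T_0\to0$. For small $T_0$ there is thus a small fixed point. Subtracting the equations for the two stresses and absorbing the bilinear term on $(0,t)$, we see that the fixed points differ by at most $Ct^{1/2}\kappa(t)$ in $L^8$ at time $t$.

The same iteration converges in $L^{1/\gamma}(0,T_0;L^8)$ \cite{Gi}. By \eqref{mild} and the Hardy--Littlewood--Sobolev inequality, the fixed point then lies in $L^4(Q_{T_0})$. Hence it is a Leray--Hopf solution in Serrin's class. By Serrin's uniqueness theorem \cite[Theorem V.1.5.1]{So}, it coincides with every Leray--Hopf solution having the same datum and stress.

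Now apply \eqref{S1} with $b=\infty$ and $a\in\{d,4,8\}$. The bounds \eqref{kato} follow from
\[
\int_0^t(t-s)^{2\gamma-\frac32}s^{-2\gamma}\dd s=Ct^{-1/2},\qquad\int_0^t\big((t-s)^{\gamma-1}+(t-s)^{2\gamma-\frac32}s^{\frac12-\gamma}\big)\dd s=Ct^\gamma .
\]
For $u_0\in L^8$, \eqref{mild} defines a contraction on a ball of $C([0,t_1];L^8)$, with $t_1$ depending only on $\|u_0\|_8$. Continuation and Serrin's theorem give the last assertion.
\end{proof}

\begin{lemma}\label{lem:low}
Let $\eta$ solve \eqref{lim}, where $\eta_0$ is a probability density and $\|u(t)\|_\infty\le C_0/t$ for small $t$. Then $\eta(r,t)\ge e^{-C/t}$ for all $r\in\cO$ and all sufficiently small $t>0$.
\end{lemma}

\begin{proof}
In a chart of Section \ref{sec:chart}, extend $\eta$ evenly across the boundary faces. The extension is a nonnegative weak solution of
\[
m\,\pd_t\eta=\nabla_y\cdot\big(m(a\nabla_y\eta-b\eta)\big),
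\]
where $m$ and $a$ extend $|\det D\psi|$ and $(D\psi^{\rm T}D\psi)^{-1}$. Both are Lipschitz, since the entries of $a$ that change sign under a reflection vanish on the corresponding face. On the time interval $[t/4,t]$ we have $|b|\le C/t$. After division by $m$, the Harnack inequality of Aronson and Serrin \cite{AS} therefore holds on cylinders of radius comparable to $t$, with a constant independent of $t$.

Since the mass is one, $\eta(r_*,t/2)\ge1/(2|\cO|)$ for some $r_*$. Any $r\in\cO$ can be joined to $r_*$ by a path in $\cO$ of bounded length. Divide the path and the interval $[t/2,t]$ into $k=\lceil1/t\rceil$ equal parts. Each step has length $O(t)$ and duration comparable to $t^2$. Applying Harnack's inequality $k$ times gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:un}}
Let $(\tilde u,\tilde\eta)$ be another solution, and let $[0,t_0]$ be the largest interval on which the two agree. Suppose that $t_0<T$. Weak continuity gives $u(t_0)\in L^d$. Moreover $u\in L^4(Q_T)$, so $u$ satisfies \eqref{en} with equality. It follows that both velocities satisfy the energy inequality starting from $t_0$. We may thus assume that $t_0=0$. Take $T_0\le1$ so small that Lemmas \ref{lem:NS} and \ref{lem:low} apply on $(0,T_0]$, and put $\beta(t)=\|B_{\tilde u}(t)-B_u(t)\|_\infty$.

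For $\tau>0$, let $\hat\eta$ solve \eqref{lim} on $[\tau,T_0]$ with velocity $\tilde u$ and $\hat\eta(\tau)=\eta(\tau)$. On this interval $\hat\eta$ is bounded, and $\eta$ is bounded above and away from zero. Put $R=\hat\eta/\eta$ and $\Phi(R)=|R-1|^p$, with $p\ge p_0$. Test the equation for $\hat\eta$ with $\Phi'(R)$ and that for $\eta$ with $\Phi(R)-R\Phi'(R)$. Adding the results gives
\[
\frac{\mathrm d}{\mathrm dt}\int\eta\,\Phi(R)=\int\eta\,\Phi''(R)\,\nabla R\cdot\big(R(B_{\tilde u}-B_u)-\nabla R\big)\le\frac{\beta^2}4\int\eta\,R^2\Phi''(R).
\]
Since $R^2\le2+2(R-1)^2$ and $\int\eta=1$, the quantity $y=(\int\eta\,|R-1|^p)^{1/p}$ satisfies $(y^2)'\le p\beta^2(1+y^2)$, and $y(\tau)=0$. By Lemma \ref{lem:eta},
\[
\|\hat\eta(t)-\tilde\eta(t)\|_1\le\|\eta(\tau)-\tilde\eta(\tau)\|_1\to0\qquad\text{as }\tau\to0 .
\]
Fatou's lemma therefore yields, for every $p\ge p_0$,
\begin{equation}\label{ratio}
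\Big(\int\eta(t)\Big|\frac{\tilde\eta(t)}{\eta(t)}-1\Big|^p\dd r\Big)^{2/p}\le\exp\Big(p\int_0^t\beta^2\dd s\Big)-1 .
\end{equation}

Fix $t\in(0,T_0]$ and choose $p=p_0/t$. By \eqref{kato}, $p\int_0^t\beta^2\dd s\le Ct^{2\gamma}\kappa(t)^2$. As $\kappa$ is bounded, the right-hand side of \eqref{ratio} is also at most $Ct^{2\gamma}\kappa(t)^2$. Apply Lemma \ref{lem:K}(b) with $a=e^{-C/t}$. For this choice of $p$, the factor $a^{-1/p}$ is independent of $t$, and so
\[
\|\KK[\tilde\eta(t)]-\KK[\eta(t)]\|_8\le Ct^\gamma\kappa(t).
\]
Taking the supremum over earlier times gives $\kappa(t)\le Ct^\gamma\kappa(t)$, whence $\kappa(t)=0$ for small $t$. For such $t$ we have $u=\tilde u$ by \eqref{kato}, and $\eta=\tilde\eta$ by Lemma \ref{lem:eta}. This contradicts the definition of $t_0$. Convergence of the whole family now follows from Theorem \ref{thm:lim}.\qed

\subsection{Beads of positive mass}

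\begin{proposition}\label{prop:kin}
Fix $\eps>0$, and suppose that $h_0$ and $1/h_0$ belong to $L^p_M$ with $p=2p_0$. A weak solution of the coupled system with $u\in L^\infty(Q_T)$ is the only weak solution with its data.
\end{proposition}

\begin{proof}
By \eqref{Lp}, and by \eqref{conv} with $\Phi(h)=(h+\delta)^{-p}$ and $\delta\to0$, both $h(t)$ and $1/h(t)$ are bounded in $L^p_M$ on $[0,T]$. By Jensen's inequality, $1/\orho(t)$ is bounded in $L^p(\cO)$. As in the preceding proof, it suffices to show that a second solution $(\tilde u,\tilde h)$ agrees with $(u,h)$ for a short time.

By \eqref{kato}, $\tilde u$ is bounded for small $t$. Applying \eqref{Lp} with $Z=(B_{\tilde u}-B_u)h$ gives $\|\tilde h(t)-h(t)\|_p\le Ct^\gamma\kappa(t)$. We have $(\int_{D_x}\orho)^{-1}\le|D_x|^{-2}\int_{D_x}1/\orho$, so the first inequality in \eqref{Kd} bounds the difference of the stresses at $x$ by
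\[
2K_0\,|D_x|^{-1/p_0}\,\Big\|\int(\tilde h-h)M\dd v\Big\|_{L^p(D_x)}\,\|1/\orho\|_{L^p(D_x)} .
\]
H\"older's inequality, used as in Lemma \ref{lem:K}, gives $\kappa(t)\le Ct^\gamma\kappa(t)$. Thus the solutions agree for small $t$.
\end{proof}

\section{The rate of convergence in the small-mass limit}\label{sec:rate}

\begin{theorem}\label{thm:rate}
Let $u_0$ be solenoidal, Lipschitz and zero on $\pd\Omega$. Let $\varrho_0=Mh_0$ be a probability density with $h_0$ bounded, Lipschitz and specular. Assume that $\eta_0\in W^{2,\infty}(\cO)$, $\inf\eta_0>0$, and $\pd_\nu(e^V\eta_0)=0$ on $\pd\cO$. Suppose that the limit problem has a solution with $u\in L^\infty(Q_T)$.

Then, for every $p<\infty$, there are $C,\eps_0>0$ such that every weak solution of the coupled system with $\eps\le\eps_0$ satisfies
\begin{equation}\label{rate}
\|u_\eps-u\|_{L^\infty(Q_T)}+\sup_{0\le t\le T}\|h_\eps(t)-\eta(t)-\ell_\eps(t)\|_p\le C\eps .
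\end{equation}
Unless $u_0=0$ and $\eta_0$ is a multiple of $e^{-V}$, we also have
\[
\liminf_{\eps\to0}\eps^{-1}\|h_\eps-\eta-\ell_\eps\|_{L^1(0,T;L^1_M)}>0 .
\]
\end{theorem}

For these data $e^{-tA}u_0$ is bounded, so by Lemma \ref{lem:NS} and \eqref{mild} the hypothesis on $u$ holds for small $T$. If $d=2$ it holds for every $T$: in that case $u\in C([0,T];L^2_\sigma)$, and Lemma \ref{lem:NS} can be applied from every initial time with the same $T_0$.

\begin{proof}
We may assume that $p\ge p_0$, so that $p>n+2$. Write $B=B_u$, $B_\eps=B_{u_\eps}$ and $E_\eps=h_\eps-\eta-\ell_\eps$.

\textsc{Step 1: Regularity of the limit.} Since $\KK[\eta]-u\otimes u$ is bounded, \eqref{S2} applies to $u$. Extend $u$ evenly about $t=T$, which preserves the bounds in \eqref{S2}, and continue $\eta$ to $[0,2T]$. The function $\zeta=e^V\eta$ solves
\[
\pd_t\zeta-\Delta\zeta+(U+\nabla V)\cdot\nabla\zeta-(U\cdot\nabla V)\zeta=0,\qquad\pd_\nu\zeta=0\ \text{ on }\pd\cO .
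\]
The minimum principle gives $\eta\ge c>0$. Reflect $\zeta$ as in Lemma \ref{lem:low}. The extended equation has Lipschitz principal coefficients and bounded lower-order coefficients. The extended datum lies in $W^{2,p}$, by the boundary condition on $\eta_0$. The interior parabolic $L^p$ estimates \cite[Ch.~IV]{LSU} therefore give $\pd_t\zeta,\nabla^2\zeta\in L^p(\cO_{2T})$. In particular, $\nabla\zeta$ is bounded.

Interpolating $\|\nabla F\|_p\le C\|F\|_p^{1/2}\|F\|_{W^{2,p}}^{1/2}$ for the time increments $F$ of $\zeta$ shows that the increments of $\nabla\zeta$ over a time $s$ are $O(s^{1/2})$ in space-time $L^p$. Since $\cJ=U\eta-e^{-V}\nabla\zeta$, we conclude that
\begin{equation}\label{Jreg}
\begin{gathered}
\cJ\in L^\infty(\cO_{2T})\cap L^p(0,2T;W^{1,p}),\qquad\cJ\cdot\nu=0\ \text{ on }\pd\cO,\\
\|F(\cdot+s)-F\|_{L^p(\cO_T)}\le Cs^{1/2}\quad\text{for }F\in\{\eta,\,B\eta,\,\cJ\},\ 0<s<T .
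\end{gathered}
\end{equation}

\textsc{Step 2: The kinetic error.} In \eqref{g} take $\tilde\eta=\eta^\varsigma$ and $\tilde\cJ=\cJ^\varsigma$ with $\varsigma=\eps^2$. Then $\pd_t\tilde\eta+\nabla\cdot\tilde\cJ=0$. By \eqref{Jreg},
\[
\|B\tilde\eta-\nabla\tilde\eta-\tilde\cJ\|_{L^p(\cO_T)}+\eps\|\nabla\tilde\cJ\|_{L^p(\cO_T)}+\eps^2\|\pd_t\tilde\cJ\|_{L^p(\cO_T)}\le C\eps .
\]
Moreover $\sup_t\|\tilde\eta-\eta\|_p\le C\varsigma^{1-1/p}\le C\eps$, and hence $\sup_t\|g-\eta-\ell_\eps\|_p\le C\eps$.

Let $T_\eps\le T$ be maximal such that $u_\eps\in C([0,T_\eps);L^8)$ and $\|u_\eps-u\|_8\le1$ on $[0,T_\eps)$. Lemma \ref{lem:NS} gives $T_\eps>0$. For $t<T_\eps$, \eqref{mild} and \eqref{S1} give
\begin{equation}\label{du}
\|(u_\eps-u)(t)\|_\infty\le C\int_0^t(t-s)^{-7/8}\big(\|\KK[\orho_\eps]-\KK[\eta]\|_8+\|u_\eps-u\|_8\big)\dd s .
\end{equation}
In particular, $B_\eps$ is bounded on $[0,T_\eps)$ uniformly in $\eps$.

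Put $N(t)=\|u_\eps-u\|_{L^\infty(Q_t)}$. By \eqref{layer}, the terms $B_\eps\ell_\eps$ and $\eps^{-1}v\cdot\nabla_r\ell_\eps$ are $O(\eps)$ in $L^2(0,t;L^p_M)$ and $L^1(0,t;L^p_M)$, respectively. Thus \eqref{Z} and \eqref{Lp} yield
\begin{equation}\label{Ee}
\|E_\eps(t)\|_p\le C\big(\eps+N(t)\big),\qquad t<T_\eps .
\end{equation}

\textsc{Step 3: The coupling.} We have $\orho_\eps-\eta=\int E_\eps M\dd v$ and $\eta\ge c$. Lemma \ref{lem:K}(b) therefore gives $\|\KK[\orho_\eps]-\KK[\eta]\|_8\le C\|E_\eps\|_p$. Inserting this and \eqref{Ee} into \eqref{du}, and using the monotonicity of $N$, we obtain
\[
N(t)\le C\int_0^t(t-s)^{-7/8}\big(\eps+N(s)\big)\dd s .
\]
By the singular Gronwall inequality, $N\le C\eps$ on $[0,T_\eps)$. For small $\eps$, Lemma \ref{lem:NS} then forces $T_\eps=T$. Together with \eqref{Ee}, this proves \eqref{rate}.

\textsc{Step 4: Optimality.} Let $\Psi\in C_c^\infty(\cO_T)^n$. Testing \eqref{FP} with $\eps\,v\cdot\Psi$, which is admissible after a cutoff in $v$, gives
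\[
\frac1\eps\int_0^T\!\!\int h_\eps\,v\cdot\Psi\dm\dd t=\int_0^T\!\!\int h_\eps\big(\eps\,v\cdot\pd_t\Psi+v\otimes v:\nabla\Psi+B_\eps\cdot\Psi\big)\dm\dd t .
\]
The right-hand side converges to $\int_{\cO_T}\eta(\nabla\cdot\Psi+B\cdot\Psi)=\int_{\cO_T}\cJ\cdot\Psi$. On the left, $\eta$ contributes zero and $\ell_\eps$ contributes $O(\eps)$. Hence
\[
\liminf_{\eps\to0}\eps^{-1}\|E_\eps\|_{L^2(0,T;L^2_M)}\ge\|\cJ\|_{L^2(\cO_T)} .
\]
In space-time norms, $\|E_\eps\|_{L^2}\le\|E_\eps\|_{L^1}^{1/3}\|E_\eps\|_{L^4}^{2/3}$. With \eqref{rate}, this gives the lower bound in $L^1$ whenever $\cJ\not\equiv0$.

If $\cJ\equiv0$, then $U=\nabla(\log\eta+V)$. Since $U$ is orthogonal to gradients, $u=0$ and $\eta$ is a multiple of $e^{-V}$. This is the excluded case.
\end{proof}

\begin{remark}
All the proofs apply to the Oseen system of \cite{SY}. In that case \eqref{mild} is linear in $u$. By \eqref{S1} and the singular Gronwall inequality, \eqref{kato} holds on $(0,T]$ for every $u_0\in L^2_\sigma$, with $t^{-d/4}$ in place of $t^{-1/2}$; this suffices for Lemma \ref{lem:low}. For the Oseen system, Theorems \ref{thm:un} and \ref{thm:rate} therefore hold in both dimensions without the additional hypotheses on $u$.
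\end{remark}

\end{document}
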